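\documentclass[12pt, a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of weak-strong uniqueness for suitable weak solutions of the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Lemari\'e-Rieusset's weak-strong uniqueness theorem in weighted Lebesgue spaces. An $L^1$ bound on the Duhamel term replaces the splitting of the initial value, and the weighted assumption is relaxed to a local one.
\end{abstract}

\section{Weak-strong uniqueness beyond the Prodi--Serrin class}

Let $0<T<+\infty$ and let $\vec u_0\in L^2(\R^3)$ be divergence free. This note deals with the Cauchy problem
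\begin{equation}\label{NS}
\left\{\begin{split}
&\partial_t\vec u+\vec u\cdot\nabla\vec u=\Delta\vec u-\nabla p\\
&\Div\vec u=0\\
&\vec u(0)=\vec u_0
\end{split}\right.
\end{equation}
on $(0,T)\times\R^3$. As usual, the pressure is $p=p_u=\sum_{i,j}R_iR_j(u_iu_j)$, where the $R_i$ are the Riesz transforms. A \emph{Leray solution} \cite{Ler34} is a distributional solution such that
\begin{itemize}
\item $\vec u\in L^\infty((0,T),L^2)\cap L^2((0,T),H^1)$;
\item $t\mapsto\vec u(t)$ is weakly continuous in $L^2$, and $\|\vec u(t)-\vec u_0\|_2\to0$ as $t\to0$;
\item $\|\vec u(t)\|_2^2+2\int_0^t\|\nabla\vec u\|_2^2\,d\tau\leq\|\vec u_0\|_2^2$ for $0<t<T$.
\end{itemize}
Prodi \cite{Pro59} and Serrin \cite{Ser63} showed that if one Leray solution lies in $L^r_tL^q_x$ with $\frac2r+\frac3q\leq1$ and $q>3$, then there is no other one. One would like to replace this strong solution by the solution of Koch and Tataru, which we now describe.

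With $\mathbb P$ the Leray projector, the integral form of (\ref{NS}) is
\begin{equation}\label{duh}
\vec u=\vec U-B(\vec u,\vec u),
\end{equation}
where, here and in the whole paper,
\[
\vec U(t)=e^{t\Delta}\vec u_0,\qquad B(\vec f,\vec g)(t)=\int_0^te^{(t-\tau)\Delta}\mathbb P\Div(\vec f\otimes\vec g)\,d\tau .
\]
The space $X_T$ is defined by the norm
\[
\|\vec f\|_{X_T}=\sup_{0<t<T}\sqrt t\,\|\vec f(t)\|_\infty+\sup_{0<t<T,\ x\in\R^3}\Big(t^{-3/2}\int_0^t\int_{|y-x|<\sqrt t}|\vec f|^2\,dy\,d\tau\Big)^{1/2}.
\]

\begin{theorem}[Koch and Tataru \cite{KoT01}]\label{KT}$\ $\\
For a constant $C_0$ independent of $T$, one has $\|B(\vec f,\vec g)\|_{X_T}\leq C_0\|\vec f\|_{X_T}\|\vec g\|_{X_T}$.
\end{theorem}

\begin{definition}$\ $\\
We write $\vec u_0\in{\rm bmo}^{-1}_0$ when $\vec U\in X_T$ and $\|\vec U\|_{X_t}\to0$ as $t\to0$. For such data, the \emph{mild solution} on $(0,T)$ is the solution of (\ref{duh}) with $\|\vec u\|_{X_T}\leq\frac1{2C_0}$.
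\end{definition}

The contraction principle provides the mild solution when $T$ is small enough. Barker \cite{Bar18} obtained its uniqueness among Leray solutions under a supercritical Besov condition. We quote his result in the form given in \cite{Lem22}.

\begin{theorem}[Barker]\label{barker}$\ $\\
Suppose that $\vec u_0\in L^2\cap{\rm bmo}^{-1}_0\cap B^{-s}_{q,\infty}$ is divergence free, with $3<q<+\infty$ and $s<1-\frac2q$, and that $\vec u$ is the mild solution on $(0,T)$. Then every Leray solution issued from $\vec u_0$ is equal to $\vec u$ on $(0,T)$.
\end{theorem}

Lemari\'e-Rieusset \cite{Lem22} was able to insert a weight, provided that the competing solution is suitable in the sense of \cite{CKN}.

\begin{definition}$\ $\\
A Leray solution $\vec v$ is \emph{suitable} when, in $\mathcal D'((0,T)\times\R^3)$,
\begin{equation}\label{lei}
\partial_t|\vec v|^2+2|\nabla\vec v|^2\leq\Delta|\vec v|^2-\Div\big((|\vec v|^2+2p_v)\vec v\big).
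\end{equation}
\end{definition}

\begin{theorem}[Lemari\'e-Rieusset]\label{weight}$\ $\\
Suppose that $\vec u_0\in L^2\cap{\rm bmo}^{-1}_0$ is divergence free and that the mild solution $\vec u$ on $(0,T)$ satisfies
\[
\sup_{0<t<T}t^{s/2}\|\vec u(t)\|_{L^q((1+|x|)^{-N}dx)}<+\infty
\]
for some $N\geq0$, $2<q<+\infty$ and $0\leq s<1-\frac2q$. Then every suitable Leray solution issued from $\vec u_0$ is equal to $\vec u$ on $(0,T)$.
\end{theorem}

Our purpose is to give a short proof of Theorem \ref{weight}. The weight will play no part in it. Writing $\Omega_r=\{x\in\R^3:|x|<r\}$, we prove the following statement.

\begin{theorem}\label{main}$\ $\\
Suppose that $\vec u_0\in L^2\cap{\rm bmo}^{-1}_0$ is divergence free and that $\vec u$ is the mild solution on $(0,T)$. Suppose that for each $r>0$ there are $2<q<+\infty$ and $0\leq s<1-\frac2q$, which may depend on $r$, such that
\[
\sup_{0<t<T}t^{s/2}\|\vec u(t)\|_{L^q(\Omega_r)}<+\infty .
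\]
Then every suitable Leray solution $\vec v$ issued from $\vec u_0$ is equal to $\vec u$ on $(0,T)$.
\end{theorem}

Theorem \ref{weight} follows at once, since $(1+|x|)^{-N}$ is bounded below on each ball. So does the Morrey space criterion of \cite{Lem22}.

We keep the two-step plan of \cite{Bar18,Lem22}. One first shows that $\vec v-\vec u$ is $O(t^\eta)$ in some $L^2$ norm, with $\eta>0$. This decay then compensates for the coefficient $\|\vec u(t)\|_\infty^2=o(1/t)$ in Gr\"onwall's lemma. The second step goes back to Dong and Zhang \cite{DoZ14}, who assumed some positive Sobolev regularity of $\vec u_0$, as did Chemin \cite{Che11}.

The difficulty lies in the first step. Barker estimates $\vec v-\vec U$ by splitting $\vec u_0$, in the manner of Calder\'on \cite{Cal90}, into a subcritical part and a part which is small in $L^2$; see also \cite{Bar19}. In \cite{Lem22}, the splitting comes from complex interpolation of potential spaces with Muckenhoupt weights. The equations are then solved for each subcritical part, and these solutions are compared with $\vec v$ through weighted energy and pressure estimates.

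We use none of these constructions, and rely instead on two observations.
\begin{itemize}
\item The energy inequality bounds $|\vec v-\vec U|^2$ by terms which are \emph{linear} in $\vec v-\vec U$. The classical bound $\|\vec v-\vec U\|_1\leq C\sqrt t$ and H\"older's inequality then give the decay, exactly when $s<1-\frac2q$.
\item The terms created by a cut-off at radius $R$ need not be absorbed. They are $O(1/R)$ and disappear at the end of the proof, so that the unweighted estimate of the pressure is enough.
\end{itemize}
Apart from Theorem \ref{KT}, we quote only textbook facts. The plan is as follows.
\begin{itemize}
\item Section 2 lists these facts and recalls the energy balance for the difference of two solutions.
\item Section 3 checks that the mild solution is a Leray solution, and carries the assumption on $\vec u$ over to $\vec U$.
\item Section 4 contains the main point, the estimate of $\vec v-\vec U$.
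\item Section 5 proves Theorem \ref{main}.
\item Section 6 recovers Theorem \ref{barker} and comments on the endpoint case.
\end{itemize}

\section{Leray solutions and energy fluxes}

Constants $C$ may depend on $T$, on the solutions, on the exponents and on the radii of the balls involved, but never on time. We use three standard facts; see \cite[Chapter 11]{Lem02} for the first two and \cite[Chapter III]{Tem77} for the third.
\begin{itemize}
\item[(a)] The convolution kernel of $e^{t\Delta}\mathbb P\Div$ is bounded by $C(\sqrt t+|x|)^{-4}$. Its $L^1$ norm is therefore at most $Ct^{-1/2}$.
\item[(b)] For $\vec u\in L^\infty((0,T),L^2)$, weakly continuous in time, the problems (\ref{NS}) and (\ref{duh}) are equivalent.
\item[(c)] The solution of $\partial_tf-\Delta f=g$ with $f(t_0)\in L^2$ and $g\in L^2((t_0,T),H^{-1})$ belongs to $\mathcal C([t_0,T],L^2)\cap L^2((t_0,T),H^1)$, and $\frac d{dt}\|f\|_2^2+2\|\nabla f\|_2^2=2\langle g,f\rangle$.
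\end{itemize}
We also integrate distributional inequalities in the usual way:
\begin{equation}\label{int}
y'\leq h\in L^1(0,T)\ \text{ and }\ \lim_{t\to0}y(t)=0\quad\Longrightarrow\quad y(t)\leq\int_0^th\,d\tau\ \text{ a.e.}
\end{equation}
Indeed, $y-\int_0^th$ agrees almost everywhere with a non-increasing function.

\begin{definition}$\ $\\
A \emph{flux} is a vector field in $L^{4/3}((0,T),L^1(\R^3))$.
\end{definition}

If $f,g,h\in L^\infty_tL^2_x\cap L^2_tH^1_x$, then $f,g,h\in L^4_tL^3_x$ by Sobolev's inequality. The pressure $p$ of a Leray solution is thus in $L^2_tL^{3/2}_x$, by boundedness of the Riesz transforms. It follows that $fgh$, $pf$ and $f\nabla g$ belong to $L^{4/3}_tL^1_x$. In particular, the right-hand side of (\ref{lei}) is the divergence of a flux. This is all that we shall need to know about it.

The next lemma is the classical Prodi--Serrin computation, in local form.

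\begin{lemma}\label{cross}$\ $\\
Let $\vec u$, $\vec v$ be Leray solutions and $\vec w=\vec v-\vec u$. Assume that $\vec u$ is bounded on $(t_0,T)\times\R^3$ for each $t_0>0$. Then $\vec u$ is suitable. If $\vec v$ is suitable too, there is a flux $\vec F$ such that
\begin{equation}\label{rel}
\partial_t|\vec w|^2\leq\tfrac12\|\vec u(t)\|_\infty^2\,|\vec w|^2+\Div\vec F .
\end{equation}
\end{lemma}

\begin{proof}
Mollify both equations in $x$, apply the Leibniz rule and remove the mollification. This gives
\[
\partial_t(\vec u\cdot\vec v)+2\nabla\vec u:\nabla\vec v=\Delta(\vec u\cdot\vec v)-\Div(p_u\vec v+p_v\vec u)-\vec u\cdot(\vec v\cdot\nabla\vec v)-\vec v\cdot(\vec u\cdot\nabla\vec u).
\]
The last two terms pass to the limit because, on $(t_0,T)\times\R^3$, we have $\vec v\cdot\nabla\vec v\in L^1$, $\vec u\cdot\nabla\vec u\in L^2$, and the mollifications of $\vec u$ converge boundedly almost everywhere. As $\Div\vec u=\Div\vec w=0$, the identity reads
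\begin{equation}\label{uv}
\partial_t(\vec u\cdot\vec v)+2\nabla\vec u:\nabla\vec v=-\vec u\cdot(\vec w\cdot\nabla\vec w)+\Div\vec G,
\end{equation}
with the flux $\vec G=\nabla(\vec u\cdot\vec v)-p_u\vec v-p_v\vec u-\frac12|\vec u|^2\vec w-(\vec u\cdot\vec v)\vec u$.

The choice $\vec v=\vec u$ gives (\ref{lei}) for $\vec u$, with equality. If $\vec v$ is suitable, add (\ref{lei}) for $\vec u$ and for $\vec v$ and subtract twice (\ref{uv}). For some flux $\vec F$, we obtain
\[
\partial_t|\vec w|^2+2|\nabla\vec w|^2\leq2\vec u\cdot(\vec w\cdot\nabla\vec w)+\Div\vec F .
\]
Finally, $2|\vec u||\vec w||\nabla\vec w|\leq2|\nabla\vec w|^2+\frac12|\vec u|^2|\vec w|^2$.
\end{proof}

\section{The mild solution}

The following proposition is known \cite{LeP09,Lem22}. We include a proof for completeness.

\begin{proposition}\label{mild}$\ $\\
If $\vec u_0\in L^2\cap{\rm bmo}^{-1}_0$ is divergence free, the mild solution $\vec u$ is a suitable Leray solution, and $\sqrt t\,\|\vec u(t)\|_\infty\to0$ as $t\to0$.
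\end{proposition}

\begin{proof}
By Theorem \ref{KT}, the linear operator $L=B(\vec u,\cdot)$ has norm at most $\frac12$ on $X_t$ for every $t\leq T$. Since $\vec u=\vec U-L\vec u$, we have $\vec u=\sum_{n\geq0}(-L)^n\vec U$ in $X_T$, and $\|\vec u\|_{X_t}\leq2\|\vec U\|_{X_t}\to0$ as $t\to0$. In particular, for each $\epsilon>0$ there is $M_\epsilon$ such that $\|\vec u(t)\|_\infty\leq\epsilon t^{-1/2}+M_\epsilon$ on $(0,T)$.

By (a),
\begin{equation}\label{L2}
\|L\vec f(t)\|_2\leq C\int_0^t(t-\tau)^{-1/2}\|\vec u(\tau)\|_\infty\|\vec f(\tau)\|_2\,d\tau .
\end{equation}
For the norm $\sup_{0<t<T}e^{-\lambda t}\|\vec f(t)\|_2$, the operator $L$ is therefore bounded by $C(\pi\epsilon+M_\epsilon\sqrt{\pi/\lambda})$. This is less than $1$ if we take $\epsilon$ small and then $\lambda$ large. Hence the series converges in $L^\infty((0,T),L^2)$ as well, and $\vec u$ belongs to that space. By (\ref{L2}) again, $\|\vec u(t)-\vec U(t)\|_2\leq C\|\vec u\|_{X_t}$, so that $\vec u(t)\to\vec u_0$ in $L^2$.

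For $t_0>0$ we have $\vec u\otimes\vec u\in L^2((t_0,T),L^2)$. We may apply (c) with $g=-\mathbb P\Div(\vec u\otimes\vec u)$, for which $\langle g,\vec u\rangle=0$. Thus $\vec u$ is continuous in $L^2$ and
\[
\|\vec u(t)\|_2^2+2\int_{t_0}^t\|\nabla\vec u\|_2^2\,d\tau=\|\vec u(t_0)\|_2^2 .
\]
Letting $t_0\to0$, we see that $\vec u$ is a Leray solution. It is suitable by Lemma \ref{cross}.
\end{proof}

We now pass from $\vec u$ to the heat flow. The lemma below is a local form of the easy implication in the Besov characterization of $\vec u_0$ given in \cite{Lem22}.

\begin{lemma}\label{transfer}$\ $\\
Let $\vec u$ be as in Proposition \ref{mild}, and let $2<q<+\infty$, $0\leq s<1$ and $r>0$. If $\|\vec u(t)\|_{L^q(\Omega_{r+2})}\leq Ct^{-s/2}$ on $(0,T)$, then
\begin{equation}\label{heat}
\|\vec U(t)\|_{L^q(\Omega_r)}+t\,\|\Delta\vec U(t)\|_{L^q(\Omega_r)}\leq Ct^{-s/2}\quad\text{on }(0,T).
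\end{equation}
\end{lemma}

\begin{proof}
Let $|K(x)|\leq(\sqrt t+|x|)^{-4}$. Cut $K$ at $|x|=1$; the outer part is bounded in $L^1\cap L^\infty$, uniformly in $t$. Young's inequality gives, for $\rho>0$,
\begin{equation}\label{young}
\|K*f\|_{L^q(\Omega_\rho)}\leq Ct^{-1/2}\|f\|_{L^q(\Omega_{\rho+1})}+C\|f\|_2 .
\end{equation}
We apply this to $\vec U=\vec u+B(\vec u,\vec u)$, using (a), $\|\vec u(\tau)\|_\infty\leq C\tau^{-1/2}$ and $\|\vec u(\tau)\|_2\leq C$:
\[
\|\vec U(t)\|_{L^q(\Omega_{r+1})}\leq Ct^{-s/2}+C\int_0^t\big((t-\tau)^{-1/2}\tau^{-s/2}+1\big)\frac{d\tau}{\sqrt\tau}\leq Ct^{-s/2}.
\]
Next, $\Delta\vec U(t)=\Delta e^{t\Delta/2}\vec U(t/2)$, and the kernel of $\sqrt t\,\Delta e^{t\Delta/2}$ is also bounded by $C(\sqrt t+|x|)^{-4}$. So (\ref{young}) gives $\sqrt t\,\|\Delta\vec U(t)\|_{L^q(\Omega_r)}\leq Ct^{-(1+s)/2}+C$, and (\ref{heat}) follows.
\end{proof}

\section{Barker's stability estimate without splitting}

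Fix $\theta\in\mathcal D(\Omega_2)$ with $0\leq\theta\leq1$ and $\theta=1$ on $\Omega_1$, and put $\theta_R(x)=\theta(x/R)$.

\begin{proposition}\label{rate}$\ $\\
Let $\vec v$ be a suitable Leray solution with initial value $\vec u_0$. Assume that (\ref{heat}) holds with $r=2R$ and $2<q<+\infty$, and that $\delta=\frac12(1-\frac2q-s)$ is positive. Then
\[
\int\theta_R\,|\vec v(t)-\vec U(t)|^2\,dx\leq C(t^\delta+t^{1/4})\quad\text{for }0<t<T.
\]
\end{proposition}

\begin{proof}
Let $\vec z=\vec v-\vec U=-B(\vec v,\vec v)$. We have $\|\vec z(t)\|_2\leq2\|\vec u_0\|_2$ and, by (a),
\[
\|\vec z(t)\|_1\leq C\int_0^t(t-\tau)^{-1/2}\|\vec v(\tau)\|_2^2\,d\tau\leq C\sqrt t .
\]
Hence $\|\vec z(t)\|_{\frac q{q-1}}\leq\|\vec z(t)\|_1^{1-2/q}\|\vec z(t)\|_2^{2/q}\leq Ct^{\frac12-\frac1q}$. By H\"older's inequality and (\ref{heat}),
\begin{equation}\label{dual}
\int\theta_R|\vec z||\vec U|\,dx\leq Ct^\delta,\qquad\int\theta_R|\vec z||\Delta\vec U|\,dx\leq Ct^{\delta-1}.
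\end{equation}

Subtract the identity $\partial_t|\vec U|^2+2|\nabla\vec U|^2=\Delta|\vec U|^2$ from (\ref{lei}), and note that
\[
|\nabla\vec v|^2-|\nabla\vec U|^2\geq2\nabla\vec z:\nabla\vec U=-2\vec z\cdot\Delta\vec U+2\Div\Big(\sum_kz_k\nabla U_k\Big).
\]
For some flux $\vec H$, we obtain
\[
\partial_t\big(|\vec v|^2-|\vec U|^2\big)\leq4\,\vec z\cdot\Delta\vec U+\Div\vec H .
\]
The function $y(t)=\int\theta_R(|\vec v|^2-|\vec U|^2)\,dx$ thus satisfies $y'\leq Ct^{\delta-1}+C\|\vec H(t)\|_1$. It tends to $0$ with $t$, since $\vec v(t)$ and $\vec U(t)$ both tend to $\vec u_0$ in $L^2$. As $\|\vec H\|_1\in L^{4/3}(0,T)$, (\ref{int}) gives $y(t)\leq C(t^\delta+t^{1/4})$ almost everywhere. Now
\[
\int\theta_R|\vec z|^2\,dx=y(t)-2\int\theta_R\,\vec z\cdot\vec U\,dx ,
\]
so (\ref{dual}) proves the estimate for almost every $t$. Weak continuity extends it to every $t$.
\end{proof}

\section{Weak-strong uniqueness}

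\begin{proof}[Proof of Theorem \ref{main}]
Let $\vec w=\vec v-\vec u$ and $E_R(t)=\int\theta_R|\vec w(t)|^2\,dx$. By Proposition \ref{mild} and Lemma \ref{transfer}, Proposition \ref{rate} applies to both $\vec u$ and $\vec v$, for every $R>0$. Hence there are $C_R$ and $\eta_R>0$ such that
\begin{equation}\label{small}
E_R(t)\leq C_R\,t^{\eta_R}.
\end{equation}
Put
\[
a(t)=\tfrac12\|\vec u(t)\|_\infty^2,\qquad m(t)=\exp\int_t^Ta(\tau)\,d\tau\geq1 .
\]
Since $t\,a(t)$ is bounded and tends to $0$ with $t$, we have
\begin{equation}\label{slow}
m(t)\leq C_\epsilon\,t^{-\epsilon}\quad\text{for every }\epsilon>0 .
\end{equation}
Testing (\ref{rel}) against $\theta_R$ gives $E_R'\leq aE_R+R^{-1}\|\nabla\theta\|_\infty\|\vec F\|_1$. In particular $E_R'$ is a measure, and we may multiply by the locally Lipschitz function $m$:
\[
(mE_R)'\leq R^{-1}\|\nabla\theta\|_\infty\,m\,\|\vec F\|_1 .
\]
The right-hand side is integrable on $(0,T)$, because $m\in L^4$ by (\ref{slow}) and $\|\vec F\|_1\in L^{4/3}$. Moreover $m(t)E_R(t)\to0$ as $t\to0$, by (\ref{small}) and (\ref{slow}). So (\ref{int}) yields, for almost every $t\in(0,T)$,
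\[
E_R(t)\leq m(t)E_R(t)\leq\frac{\|\nabla\theta\|_\infty}R\int_0^Tm(\tau)\|\vec F(\tau)\|_1\,d\tau .
\]
Neither $m$ nor $\vec F$ depends on $R$. Letting $R\to+\infty$ through the integers, we get $\vec w(t)=0$ for almost every $t$, and then for every $t\in(0,T)$ by weak continuity.
\end{proof}

\section{Further comments on Barker's theorem}

Suitability was needed only to insert the cut-off. Under a global assumption the cut-off can be dropped, and the same argument proves Theorem \ref{barker}.

Indeed, increasing $s$ if necessary, we may suppose that $s>0$. The condition $\vec u_0\in B^{-s}_{q,\infty}$ then gives (\ref{heat}) with $\R^3$ in place of $\Omega_r$. Let $\vec v$ be any Leray solution and $\vec z=\vec v-\vec U$. Subtracting the energy equality of $\vec U$ from the energy inequality of $\vec v$, and estimating as in (\ref{dual}), we find
\[
\|\vec z(t)\|_2^2\leq-2\int\vec z(t)\cdot\vec U(t)\,dx+4\int_0^t\int\vec z\cdot\Delta\vec U\,dx\,d\tau\leq Ct^\delta .
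\]
This holds for $\vec u$ as well, so $\|\vec w(t)\|_2^2\leq Ct^\delta$ and $Y(t)=\int_0^ta\|\vec w\|_2^2\,d\tau\leq Ct^\delta$. We may therefore integrate (\ref{uv}) over $(0,t)\times\R^3$. Together with the energy inequalities of $\vec u$ and $\vec v$, this gives $\|\vec w\|_2^2\leq Y$, that is, $Y'\leq aY$. The non-negative function $mY$ is non-increasing and tends to $0$ as $t\to0$. Hence $Y=0$ and $\vec v=\vec u$.

Barker \cite{Bar18} conjectured that $\vec u_0\in L^2\cap{\rm bmo}^{-1}_0$ is enough for short-time uniqueness of Leray solutions. For such data, interpolation between $L^2$ and $L^\infty$ gives (\ref{heat}) with $s=1-\frac2q$, that is, with $\delta=0$. The second bound in (\ref{dual}) is then no longer integrable in time, and our argument does not decide this case.

\begin{thebibliography}{99}

\bibitem{Bar18} T. Barker, Uniqueness results for weak Leray--Hopf solutions of the Navier--Stokes system with initial values in critical spaces, \emph{J. Math. Fluid Mech.} 20 (2018), 133--160.

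\bibitem{Bar19} T. Barker, Local Hadamard well-posedness results for the Navier--Stokes equations, arXiv:1909.11568.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.

\bibitem{Cal90} C. P. Calder\'on, Existence of weak solutions for the Navier--Stokes equations with initial data in $L^p$, \emph{Trans. Amer. Math. Soc.} 318 (1990), 179--200.

\bibitem{Che11} J.-Y. Chemin, About weak-strong uniqueness for the 3D incompressible Navier--Stokes system, \emph{Comm. Pure Appl. Math.} 64 (2011), 1587--1598.

\bibitem{DoZ14} B.-Q. Dong and Z. Zhang, On the weak-strong uniqueness of Koch--Tataru's solution for the Navier--Stokes equations, \emph{J. Differential Equations} 256 (2014), 2406--2422.

\bibitem{KoT01} H. Koch and D. Tataru, Well-posedness for the Navier--Stokes equations, \emph{Adv. Math.} 157 (2001), 22--35.

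\bibitem{Lem02} P. G. Lemari\'e-Rieusset, \emph{Recent developments in the Navier--Stokes problem}, Chapman \& Hall/CRC, 2002.

\bibitem{Lem22} P. G. Lemari\'e-Rieusset, A remark on weak-strong uniqueness for suitable weak solutions of the Navier--Stokes equations, \emph{Rev. Mat. Iberoam.} 38 (2022), 2217--2248; arXiv:2111.03769.

\bibitem{LeP09} P. G. Lemari\'e-Rieusset and N. Prioux, The Navier--Stokes equations with data in ${\rm bmo}^{-1}$, \emph{Nonlinear Anal.} 70 (2009), 280--297.

\bibitem{Ler34} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, \emph{Acta Math.} 63 (1934), 193--248.

\bibitem{Pro59} G. Prodi, Un teorema di unicit\`a per le equazioni di Navier--Stokes, \emph{Ann. Mat. Pura Appl.} 48 (1959), 173--182.

\bibitem{Ser63} J. Serrin, The initial value problem for the Navier--Stokes equations, in \emph{Nonlinear problems}, Univ. of Wisconsin Press, 1963, 69--98.

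\bibitem{Tem77} R. Temam, \emph{Navier--Stokes equations. Theory and numerical analysis}, North-Holland, 1977.

\end{thebibliography}

\end{document}
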